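\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}

\begin{document}
\title[Dimension of Smale endomorphisms]{Exact dimensionality for Smale endomorphisms over graph-directed Markov systems: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension theorem of Mihailescu and Urba\'nski for conformal skew products over countable graph-directed Markov systems, to the extent that this theorem is true. One comparison of balls with cylinders, used in the base and in the fibers, gives the fiber statement and the global lower bound under the original hypotheses. Under those hypotheses the global dimension formula and the global exact dimensionality both fail, already for two symbols. We prove both when the fiber maps depend in a Lipschitz way on the base point, and we show that no H\"older exponent less than $1$ suffices. The corrected theorem applies to natural extensions of iterated function systems and of $\beta$-maps.
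\end{abstract}
\maketitle

\noindent\textbf{MSC 2020:} 37C45, 37D35, 28A80.

\noindent\textbf{Keywords:} Smale endomorphisms, Gibbs states, conditional measures, exact dimensionality, graph-directed Markov systems, natural extensions.

\section{Introduction}

In this paper we return to the main theorem of Mihailescu and Urba\'nski in \cite{MU2}, on skew products $F(x,y)=(f(x),g(x,y))$ with conformal contracting fibers over a countable conformal graph-directed Markov system (GDMS). Let $m$ be the equilibrium measure of a summable H\"older potential. Write $h$ for its entropy, and $\chi_1,\chi_2$ for its Lyapunov exponents in the base and in the fibers. Part (a) of \cite[Theorem 3.5]{MU2} says that the conditional measures of $m$ on fibers are exact dimensional, of dimension $h/\chi_2$. Part (b) says that $m$ is exact dimensional and
\begin{equation}\label{sum}
\HD(m)=\frac h{\chi_1}+\frac h{\chi_2}.
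\end{equation}
We prove part (a), and the inequality $\ge$ in \eqref{sum}, at full strength. \emph{The rest of part (b) is false as stated}, so we prove it under an additional hypothesis. Statements of \cite{MU1,MU2} are quoted from their arXiv versions.

First, in Section \ref{background} we fix the setting and read off the measures of cylinders from the Gibbs property.

Then, in Section \ref{main} we trap each small ball between two cylinders of almost equal length (Lemma \ref{trap}). This one lemma gives the dimension in the base, the dimension in the fibers, and the almost sure injectivity of the coding. Each global bound then takes one paragraph. The result is Theorem \ref{T}. By Corollary \ref{lip}, all of part (b) holds if $g$ is Lipschitz in $x$.

Next, in Section \ref{examples} we construct for every $\alpha<1$ two systems which satisfy all the hypotheses of \cite{MU2}, with $g$ being $\alpha$-H\"older in $x$. In the first \eqref{sum} fails, and in the second $m$ is not exact dimensional. Finally, in Section \ref{natural} we recover the dimension formulas for natural extensions of iterated function systems and of $\beta$-maps.

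The proof in \cite{MU2} combines an injectivity lemma with three earlier theorems. These are the fiber theorem \cite[Theorem 8.4]{MU1}, the exact dimensionality theorem for random countable systems with overlaps \cite{MU3}, and the addition theorem \cite[Theorem 8.6]{MU1}. We use none of them, and our examples contradict the last one. Our tools are Birkhoff's theorem, martingale convergence and the Besicovitch density theorem.

Several ideas below are known. The dimension in the base is the Volume Lemma for GDMS, see \cite{gdms} and \cite{CTU}. Recurrence to points far from the boundary is the standard way to use the strong open set condition, and to our knowledge it also underlies the fiber theorem of \cite{MU1}. The global lower bound is the slicing argument of Ledrappier and Young \cite[Lemma 11.3.1]{LY}, which we write out. The upper bound uses product structure, in the spirit of \cite{Y,BPS}. The examples exploit the familiar fact that a H\"older graph can have larger dimension than its domain (see for instance \cite{PU}). What we add is the reduction of the proof to Lemma \ref{trap}, the corrected statement, and the counterexamples.

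\section{Background on Gibbs states and Smale skew products}\label{background}

Balls are open and Euclidean. The lower and upper pointwise dimensions $\underline d_m(w)$, $\ov d_m(w)$ of a measure $m$ are the lower and upper limits of $\log m(B(w,r))/\log r$ as $r\to0$. The measure is \emph{exact dimensional} if both are a.e.\ equal to one constant. That constant is then the Hausdorff dimension $\HD(m)$, see \cite{Y}.

\subsection{Gibbs states on two-sided shifts}
Let $E$ be a countable set and $A$ a finitely irreducible incidence matrix on $E$. Let $E_A$ and $E_A^+$ be the spaces of two-sided and one-sided admissible sequences, with shift $\sg$. For $\tau\in E_A$ put $\tau^+=\tau_0\tau_1\ldots$ and
$$
[\tau]_k^n=\{\rho\in E_A:\ \rho_j=\tau_j\text{ for }k\le j\le n\}.
$$
A function on $E_A$ is \emph{H\"older} if its oscillation on $[\tau]_{-n}^n$ decays exponentially in $n$, uniformly in $\tau$. Let $\psi:E_A\to\R$ be H\"older and \emph{summable}, that is, $\sum_{e}\exp\sup_{\tau_0=e}\psi(\tau)<\infty$. Subtract a constant so that its pressure is zero. Its \emph{Gibbs state} $\mu$ (see \cite{gdms}, \cite[Section 3]{MU1}) is the ergodic $\sg$-invariant probability measure such that, for some $C\ge1$,
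\begin{equation}\label{gibbs}
C^{-1}\le \frac{\mu([\tau]_k^n)}{\exp\sum_{j=k}^n\psi(\sg^j\tau)}\le C
\qquad(\tau\in E_A,\ k\le n).
\end{equation}
We use only these defining properties of $\mu$. Put
$$
h:=-\int\psi\,d\mu .
$$
We assume $h<\infty$. This is part of the definition of an equilibrium state in \cite[Definition 2.8]{MU2}, and otherwise the dimension formulas read $\infty/\infty$ (Remark \ref{inf}). Integrating the logarithm of \eqref{gibbs} shows that the partition into cylinders of length $n$ has entropy $nh+O(1)$. So $h$ is the entropy of $\mu$.

Let $\mu^+$ be the distribution of $\tau^+$, and let $\mu^\om$ be the conditional measure of $\mu$ on $\{\tau^+=\om\}$.

\begin{lem}\label{cyl}
For $\mu$-a.e.\ $\tau$, as $\ell+n\to\infty$ with $\ell,n\ge0$, respectively as $\ell\to\infty$,
$$
\frac{-\log\mu([\tau]_{-\ell}^{n-1})}{\ell+n}\to h,
\qquad
\frac{-\log\mu^{\tau^+}([\tau]_{-\ell}^{\infty})}{\ell}\to h .
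$$
\end{lem}

\begin{proof}
There are countably many finite words. So by martingale convergence and \eqref{gibbs}, for $\mu^+$-a.e.\ $\om$, all $\tau$ with $\tau^+=\om$ and all $\ell\ge1$,
\begin{equation}\label{cond}
\mu^\om([\tau]_{-\ell}^\infty)
=\lim_{n\to\infty}\frac{\mu([\tau]_{-\ell}^n)}{\mu([\tau]_0^n)}
\in[C^{-2},C^2]\cdot\exp\sum_{j=-\ell}^{-1}\psi(\sg^j\tau).
\end{equation}
Now apply Birkhoff's theorem, for $\sg$ and $\sg^{-1}$, to the sums in \eqref{gibbs} and \eqref{cond}.
\end{proof}

\subsection{Conformal graph-directed Markov systems}
We are given finitely many disjoint compact sets $X_v\subset\R^d$, each the closure of its interior, and maps $\phi_e:X_{t(e)}\to X_{i(e)}$, $e\in E$. Here $A_{ab}=1$ implies $t(a)=i(b)$. For $\om\in E_A^+$, let $\pi(\om)$ be the only point of $\bigcap_n\phi_{\om_0}\circ\dots\circ\phi_{\om_n}(X_{t(\om_n)})$, and put $J=\pi(E_A^+)$. The hypotheses, with a fixed $s<1$, are as follows.
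\begin{itemize}
\item[(B1)] Each $\phi_e$ extends to a $C^1$ conformal embedding of a neighborhood of $X_{t(e)}$, with Lipschitz constant at most $s$. The functions $\log|\phi_e'|$ are H\"older on $X_{t(e)}$, uniformly in $e$.
\item[(B2)] The sets $\phi_e(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\item[(B3)] $J$ meets $\bigcup_v\Int X_v$.
\end{itemize}
The GDMS map $f$ equals $\phi_e^{-1}$ on $\phi_e(\Int X_{t(e)})$, and is constant elsewhere.

\subsection{Conformal skew products}
Let $Y\subset\R^D$ be bounded and open, and let $F(x,y)=(f(x),g(x,y))$ for $x\in J$, $y\in\ov Y$. Put $T_\om=g(\pi(\om),\cdot)$, and define
$$
\pi_1(\tau)=\pi(\tau^+),\qquad
\{\pi_2(\tau)\}=\bigcap_{n\ge1}T_{(\sg^{-1}\tau)^+}\circ\dots\circ T_{(\sg^{-n}\tau)^+}(\ov Y),
$$
and $\Pi=(\pi_1,\pi_2)$. The hypotheses on the fiber maps are as follows.
\begin{itemize}
\item[(F1)] Each $T_\om$ maps $Y$ into $Y$ and extends to a $C^1$ conformal embedding of a neighborhood of $\ov Y$, with Lipschitz constant at most $s$. The functions $\log|T_\om'|$ are H\"older on $\ov Y$, uniformly in $\om$.
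\item[(F2)] $T_{a\om}(Y)\cap T_{b\om}(Y)=\emptyset$ whenever $a\ne b$ and $a\om,b\om\in E_A^+$.
\item[(F3)] For every $\om$, the set $J_\om=\{\pi_2(\tau):\tau^+=\om\}$ meets $Y$.
\item[(F4)] $T_\om(y)$ is continuous in $(\om,y)$. The functions $\pi_2$ and $\tau\mapsto\log|T_{\tau^+}'(\pi_2(\tau))|$ are H\"older on $E_A$.
\end{itemize}
Every \emph{H\"older conformal skew product endomorphism over $f$} in the sense of \cite[Section 3]{MU2} has these properties, with $Y$ the interior of the fiber. For fibers varying with $\om$, see Remark \ref{vary}. The measures to be studied are
$$
m=\mu\circ\Pi^{-1},\qquad \nu=\mu\circ\pi_1^{-1},
$$
and the conditional measures $m^x$ of $m$ over $\nu$, regarded as measures on $\ov Y$. The Lyapunov exponents are
$$
\chi_1=-\int\log|\phi_{\tau_0}'(\pi_1(\sg\tau))|\,d\mu,\qquad
\chi_2=-\int\log|T_{\tau^+}'(\pi_2(\tau))|\,d\mu .
$$
They lie in $(0,\infty]$, and we set $1/\infty=0$. Theorem 3.5 of \cite{MU2} concerns the potentials $\psi=\theta\circ\pi_1$, and Theorem 3.3 there concerns $\psi=\phi\circ\Pi$. We allow any $\psi$.

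\section{Exact dimensionality over graph-directed Markov systems}\label{main}

The base and the fibers are two instances of one construction, with time running in opposite directions. We treat them together by means of the following notation, where $[\tau]_0^{-1}=E_A$.
$$
\begin{array}{l|cccccc}
 & S & p & U_\tau & G_\tau & P_n(\tau) & \chi\\ \hline
\text{base} & \sg & \pi_1 & \Int X_{i(\tau_0)} & \phi_{\tau_0} & [\tau]_0^{n-1} & \chi_1\\
\text{fiber} & \sg^{-1} & \pi_2 & Y & T_{(\sg^{-1}\tau)^+} & [\tau]_{-n}^{\infty} & \chi_2
\end{array}
$$
In both cases $G_\tau$ maps $U_{S\tau}$ into $U_\tau$, we have $p(\tau)=G_\tau(p(S\tau))\in\ov U_\tau$, and $\chi=-\int\log|G_\tau'(p(S\tau))|\,d\mu$. The composition $G^n_\tau=G_\tau\circ\dots\circ G_{S^{n-1}\tau}$ does not change when $\tau$ is replaced by $\rho\in P_n(\tau)$. So there is a constant $M$ such that, for $n\ge1$,
\begin{equation}\label{diam}
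p(\rho)=G_\tau^n(p(S^n\rho))\quad\text{for }\rho\in P_n(\tau),
\qquad \diam p(P_n(\tau))\le Ms^n .
\end{equation}
Summing the H\"older bounds of (B1) or (F1) along contracting orbits gives $K\ge1$ with
\begin{equation}\label{bdp}
|(G^n_\tau)'(u)|\le K|(G^n_\tau)'(v)|\qquad(u,v\in \ov U_{S^n\tau}).
\end{equation}

The open set condition gives
\begin{equation}\label{osc}
\rho\in P_0(\tau)\ \text{ and }\ p(\rho)\in G^n_\tau(U_{S^n\tau})\quad\Longrightarrow\quad\rho\in P_n(\tau).
\end{equation}
Indeed, suppose $\rho\in P_j(\tau)\setminus P_{j+1}(\tau)$ with $j<n$. Cancelling the injective map $G^j_\tau=G^j_\rho$, we find that $p(S^j\rho)$ lies in the open set $G_{S^j\tau}(U_{S^{j+1}\tau})$. It also lies in the closure of $G_{S^j\rho}(U_{S^{j+1}\rho})$. These two open sets are disjoint by (B2) or (F2), a contradiction.

Lastly, the set $\Omega=\{\tau:p(\tau)\in U_\tau\}$ is open since $p$ is continuous, and it is nonempty by (B3) or (F3). So $\mu(\Omega)>0$ by \eqref{gibbs}. Since $S^{-1}\Omega\subset\Omega$, ergodicity gives $\mu(\Omega)=1$.

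\begin{lem}\label{trap}
In both cases, for $\mu$-a.e.\ $\tau$ and all small $r>0$, there are positive integers $n(r)$, $N(r)$ such that
\begin{equation}\label{sandwich}
P_{N(r)}(\tau)\ \subset\ P_0(\tau)\cap p^{-1}\big(B(p(\tau),r)\big)\ \subset\ P_{n(r)}(\tau).
\end{equation}
As $r\to0$, both integers tend to infinity, and both are $(1/\chi+o(1))\log(1/r)$.
\end{lem}

\begin{proof}
Choose $\delta>0$ so that $\Omega_\delta=\{\tau:\dist(p(\tau),U_\tau^c)>\delta\}$ has positive measure. Then choose $k\ge1$ with $Ms^k<\delta/K^2$. For a typical $\tau$, let $n_1<n_2<\dots$ be the times $n\ge1$ with $S^n\tau\in\Omega_\delta$, and put
$$
u_j=p(S^{n_j}\tau),\qquad \Gamma_j=G^{n_j}_\tau,\qquad r_j=\delta|\Gamma_j'(u_j)|/K .
$$
By Birkhoff's theorem $j/n_j\to\mu(\Omega_\delta)>0$, and by the same theorem with the chain rule,
\begin{equation}\label{rates}
n_{j+1}/n_j\to1,\qquad \log(1/r_j)/n_j\to\chi .
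\end{equation}
(If $\chi=\infty$, truncate the integrand, which is nonnegative.)

From \eqref{bdp} we get
$$
\Gamma_j\big(B(u_j,\delta/K^2)\big)\subset B(p(\tau),r_j)\subset\Gamma_j\big(B(u_j,\delta)\big).
$$
The first inclusion is the mean value inequality. For the second, follow a ray from $p(\tau)=\Gamma_j(u_j)$ until it first leaves $\Gamma_j(B(u_j,\delta))$. The preimage of this segment joins $u_j$ to $\partial B(u_j,\delta)$, so the segment has length at least $r_j$.

Now $S^{n_j}$ maps $P_{n_j+k}(\tau)$ into $P_k(S^{n_j}\tau)$, whose $p$-image lies in $B(u_j,\delta/K^2)$ by \eqref{diam}. Also $B(u_j,\delta)\subset U_{S^{n_j}\tau}$. Hence \eqref{diam} and \eqref{osc} give
$$
P_{n_j+k}(\tau)\subset P_0(\tau)\cap p^{-1}\big(B(p(\tau),r_j)\big)\subset P_{n_j}(\tau).
$$
Given a small $r$, let $j$ be the largest index with $r_j\ge r$; it exists because $r_j\to0$. Then $r_{j+1}<r\le r_j$, so \eqref{sandwich} holds with $n(r)=n_j$ and $N(r)=n_{j+1}+k$. The asymptotics follow from \eqref{rates}.
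\end{proof}

For $0<\alpha\le1$, consider the following condition on the local unstable leaves. There is a constant $L$ such that
\begin{equation}\tag{$H_\alpha$}
|\pi_2(\tau)-\pi_2(\rho)|\le L|\pi_1(\tau)-\pi_1(\rho)|^\alpha
\quad\text{whenever }\tau_j=\rho_j\text{ for all }j\le0 .
\end{equation}

\begin{thm}\label{T}
In the setting of Section \ref{background}, the entropies $h_m(F)$ and $h_\nu(f)$ are equal to $h$, and the following hold.
\begin{itemize}
\item[(a)] The measure $\nu$ is exact dimensional, with $\HD(\nu)=h/\chi_1$. For $\nu$-a.e.\ $x$, the measure $m^x$ is exact dimensional, with $\HD(m^x)=h/\chi_2$.
\item[(b)] $\underline d_m\ge h/\chi_1+h/\chi_2$ holds $m$-a.e.
\item[(c)] If $(H_\alpha)$ holds, then $\ov d_m\le h/(\alpha\chi_1)+h/\chi_2$ holds $m$-a.e.
\end{itemize}
In particular, if $(H_\alpha)$ holds for $\alpha=1$, or merely for every $\alpha<1$, then $m$ is exact dimensional and \eqref{sum} holds.
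\end{thm}

\begin{proof}
Let $r\to0$ in the base case of \eqref{sandwich}. We get that $\pi^{-1}(\pi(\om))=\{\om\}$ for $\mu^+$-a.e.\ $\om$. So $\pi$ is an isomorphism mod $0$ from $\mu^+$ to $\nu$, and
$$
m^{\pi(\om)}=\mu^\om\circ\pi_2^{-1}\qquad\text{for $\mu^+$-a.e.\ }\om .
$$
Since $\mu(\Omega)=1$ in the base case, we have $f\circ\pi_1=\pi_1\circ\sg$ and $F\circ\Pi=\Pi\circ\sg$ a.e. Thus $(F,m)$ is a factor of $(\sg,\mu)$ and has the factor $(f,\nu)\cong(\sg,\mu^+)$. A system and its natural extension have the same entropy, so all these entropies are $h$.

(a) The middle set in \eqref{sandwich} has $\mu$-measure $\nu(B(\pi_1(\tau),r))$ in the base case. In the fiber case it has $\mu^{\tau^+}$-measure $m^{\pi_1(\tau)}(B(\pi_2(\tau),r))$. By Lemma \ref{cyl}, in either case both outer sets have measure $r^{h/\chi+o(1)}$. This proves (a).

(b) Fix $t<h/\chi_2$. By (a), the sets
$$
\Lambda_q=\{(x,y):\ m^x(B(y,2r))\le r^t\text{ for all }r<1/q\}
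$$
increase to a set of full $m$-measure as $q\to\infty$. Let $w=(x,y)$ and $r<1/q$. A nonempty section of $\Lambda_q\cap B(w,r)$ over a point $x'$ lies in a ball $B(y',2r)$ with $(x',y')\in\Lambda_q$. Integrating over $x'\in B(x,r)$ gives
$$
m(\Lambda_q\cap B(w,r))\le r^t\,\nu(B(x,r)).
$$
The Besicovitch density theorem \cite[Corollary 2.14]{Mat}, valid for every finite Borel measure on a Euclidean space, says that $m(\Lambda_q\cap B(w,r))/m(B(w,r))\to1$ for $m$-a.e.\ $w\in\Lambda_q$. So (a) yields $\underline d_m\ge t+h/\chi_1$ a.e.\ on $\Lambda_q$. Let $q\to\infty$ and then $t\to h/\chi_2$.

(c) Take a typical $\tau$ and a small $r$. Let $n=N(r^{1/\alpha})$ be given by the base case of Lemma \ref{trap}, and $\ell=N(r)$ by the fiber case. For $\rho\in[\tau]_{-\ell}^{n-1}$, let $\eta$ agree with $\rho$ at the indices $j\le0$ and with $\tau$ at the indices $j\ge0$. This sequence is well defined and admissible because $\rho_0=\tau_0$. We have $\pi_1(\eta)=\pi_1(\tau)$ and $\eta\in[\tau]_{-\ell}^\infty$. Hence, by \eqref{sandwich} and $(H_\alpha)$,
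$$
|\pi_1(\rho)-\pi_1(\tau)|<r^{1/\alpha}\le r,\quad
|\pi_2(\rho)-\pi_2(\eta)|\le Lr,\quad
|\pi_2(\eta)-\pi_2(\tau)|<r .
$$
Therefore, by Lemma \ref{cyl},
$$
m\big(B(\Pi(\tau),(L+2)r)\big)\ge\mu([\tau]_{-\ell}^{n-1})=r^{h/(\alpha\chi_1)+h/\chi_2+o(1)}.\qedhere
$$
\end{proof}

Condition $(H_\alpha)$ can be checked directly on $g$.

\begin{cor}\label{lip}
Suppose that $|g(x,y)-g(x',y)|\le L_0|x-x'|^\alpha$ whenever $y\in\ov Y$ and $x,x'$ have codings with the same first letter. Then $(H_\alpha)$ holds. In particular, if $\alpha=1$, then $m$ is exact dimensional and \eqref{sum} holds.
\end{cor}

\begin{proof}
Let $\tau_j=\rho_j$ for all $j\le0$. Put $\Delta_j=|\pi_2(\sg^{-j}\tau)-\pi_2(\sg^{-j}\rho)|$ and $\varepsilon=|\pi_1(\tau)-\pi_1(\rho)|$. The maps $\phi_e$ contract, so $|\pi_1(\sg^{-j}\tau)-\pi_1(\sg^{-j}\rho)|\le\varepsilon$ for all $j\ge0$. Hence $\Delta_j\le s\Delta_{j+1}+L_0\varepsilon^\alpha$. As the $\Delta_j$ are bounded, $\Delta_0\le L_0\varepsilon^\alpha/(1-s)$.
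\end{proof}

\begin{rem}\label{vary}
Theorem \ref{T} also holds for uniformly bounded fibers $Y_\om$ depending measurably on $\om$, as in \cite[Subsection 2.3]{MU2}. Take $U_\tau=\Int Y_{\tau^+}$. Only the inequality $\mu(\Omega)>0$ needs a new reason. By the strong open set condition, over each $\om$ there is some $\tau\in\Omega$. By \eqref{diam}, $P_n(\tau)\subset\Omega$ for large $n$, and $\mu^\om(P_n(\tau))>0$ for a.e.\ $\om$ by \eqref{cond}.
\end{rem}

\begin{rem}\label{inf}
Suppose $\int\psi\,d\mu=-\infty$. Then $\chi_1=\chi_2=\infty$. Otherwise the proof of (a) would produce a measure on a Euclidean space with infinite pointwise dimension a.e., which is impossible. The entropy is infinite too. Indeed, by \eqref{gibbs} the time-zero partition has infinite entropy, and $\mu([\tau]_0^n)\le C^3\mu([\tau]_0^0)\mu([\tau]_1^n)$. The latter gives $h_\mu(\sg,\xi)\ge H_\mu(\xi)-3\log C$ for each finite coarsening $\xi$ of that partition. So the formulas are meaningless in this case. Moreover $\nu$ may then fail to be exact dimensional \cite{P}.
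\end{rem}

\section{Skew products for which the global statement fails}\label{examples}

Condition (F4) refers to the symbolic metric. It does not force the vertical oscillation of a leaf to be as small as the horizontal one. We exploit this by shearing a product of two Cantor sets along a rough graph.

\begin{thm}\label{counter}
Let $0<\alpha<1$. There are two skew products over a system of two similarities of an interval, satisfying all the hypotheses of \cite[Theorem 3.5]{MU2} with the potential $\theta=0$, and having the following properties. In both, $g$ is affine in $y$ and $\alpha$-H\"older in $x$, and $h/\chi_1+h/\chi_2<1$. Moreover:
\begin{itemize}
\item[(i)] in the first, $\underline d_m\ge1$ everywhere, so $\HD(m)\ge1$ and \eqref{sum} fails;
\item[(ii)] in the second, $\underline d_m<\ov d_m$ at every point of $\Pi(E_A)$.
\end{itemize}
\end{thm}

\begin{proof}
Take the full shift on $E=\{0,1\}$. Put $a=2^{-1/\alpha}<1/2$. Choose $\gamma\in(0,1/3]$ with $\alpha+\gamma<1$, and put $b=2^{-1/\gamma}\le1/8$. Let
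$$
\phi_e(x)=ax+(1-a)e\quad\text{on }X=[-\varepsilon,1+\varepsilon],
$$
where $\varepsilon>0$ and $a(1+\varepsilon)<1/2$. The two images are disjoint and $J\subset[0,1]\subset\Int X$. So (B1)--(B3) hold, $\pi$ is a homeomorphism onto $J$, and $f\circ\pi=\pi\circ\sg$.

Given integers $1\le k_0<k_1<\dots$, define two functions with values in $[0,1]$ by
$$
W(\om)=\sum_{n\ge0}\om_n2^{-k_n},\qquad c(\tau)=(1-b)\sum_{n\ge1}\tau_{-n}b^{n-1}.
$$
Let $Y=(-1,3)$ and
$$
g(\pi(\om),y)=T_\om(y)=b\,(y-W(\om))+(1-b)\om_0+W(\sg\om).
$$

We check the hypotheses. Each $T_\om$ has constant derivative $b$, and it maps $(-2,4)$, a neighborhood of $\ov Y$, into $Y$. The images of $\ov Y$ under $T_{0\om}$ and $T_{1\om}$ lie in the disjoint intervals
$$
W(\om)+[-2b,3b]\qquad\text{and}\qquad W(\om)+[1-3b,1+2b].
$$
Since $c(\sg\tau)=bc(\tau)+(1-b)\tau_0$, the map $T_{\tau^+}$ sends $c(\tau)+W(\tau^+)$ to $c(\sg\tau)+W((\sg\tau)^+)$. Therefore
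$$
\pi_2(\tau)=c(\tau)+W(\tau^+)\in[0,2].
$$
This function is H\"older on $E_A$, and its values are at distance at least $1$ from $\partial Y$. So (F1)--(F4) hold. So do conditions (a)--(g) of \cite[Subsection 2.3]{MU2}, with $Y_\om=\ov Y$, $Y_\om^*=(-2,4)$ and $\delta(\om)=1/2$. If $\om,\om'$ first differ at the index $n$, then
$$
|\pi(\om)-\pi(\om')|\ge(1-2a)a^n,\qquad |T_\om(y)-T_{\om'}(y)|\le 4\cdot2^{-n}=4a^{n\alpha}.
$$
Thus $g$ is $\alpha$-H\"older in $x$. For $\theta=0$ the measure $\mu$ is the $(\frac12,\frac12)$ Bernoulli measure. So $h=\log2$, $h/\chi_1=\alpha$ and $h/\chi_2=\gamma$.

We claim that for all $w=(x,y)$ and all $n$,
\begin{equation}\label{mass}
m(B(w,2^{-k_n}))\le3\cdot2^{-n-1}.
\end{equation}
Fix the past of $\tau$, hence $c(\tau)$. The inequality $|\pi_2(\tau)-y|<2^{-k_n}$ confines $\sum_{j\le n}\tau_j2^{-k_j}$ to an open interval of length $3\cdot2^{-k_n}$, because the tail of the series lies in $[0,2^{-k_n}]$. Different words $\tau_0\ldots\tau_n$ give different multiples of $2^{-k_n}$, so at most three words are possible. The past and the future are independent, and \eqref{mass} follows.

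For (i), take $k_n=n+1$. Then \eqref{mass} gives $m(B(w,r))\le6r$ for all $w$ and $r$.

For (ii), choose $(k_n)$ with $\liminf k_n/n=1$ and $\limsup k_n/n=\infty$, by separating large jumps with long runs of increments $1$. Then \eqref{mass} gives $\ov d_m\ge1$ everywhere. On the other hand, $2^{-k_n}\le a^n$ for infinitely many $n$. For such $n$ put $r=a^n$, and let $\ell$ be the least integer with $b^\ell\le r$. On any cylinder $[\tau]_{-\ell}^{n-1}$ the oscillations of $\pi_1$, $c$ and $W$ are at most $r$, $r$ and $2r$. Hence
$$
m(B(\Pi(\tau),5r))\ge2^{-n-\ell}\ge\tfrac12r^{\alpha+\gamma},
$$
and so $\underline d_m(\Pi(\tau))\le\alpha+\gamma<1$.
\end{proof}

In these examples $\nu$ and a.e.\ $m^x$ are exact dimensional, of positive dimension, by Theorem \ref{T}(a). So the addition theorem \cite[Theorem 8.6]{MU1}, quoted as \cite[Theorem 2.16]{MU2}, also needs a further hypothesis. The examples satisfy $(H_\alpha)$ by Corollary \ref{lip}. Hence ``every $\alpha<1$'' in Theorem \ref{T} cannot be replaced by any single $\alpha<1$.

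\section{Natural extensions of iterated function systems and of $\beta$-maps}\label{natural}

Let $\{\phi_e:X\to X\}_{e\in E}$ be an iterated function system, that is, a GDMS with one vertex and $A\equiv1$, satisfying (B1)--(B3). Its natural extension is given by $F(\phi_e(x),y)=(x,\phi_e(y))$ for $x\in\Int X$. Here the additional hypothesis holds automatically.

\begin{cor}\label{ne}
For the natural extension, and any H\"older summable $\psi$ with $h<\infty$, the measure $m$ is exact dimensional and satisfies \eqref{sum}. If all $\phi_e$ are similarities, then
$$
\HD(m)=\frac{2h}{-\sum_{e}\mu\{\tau_0=e\}\log|\phi_e'|}.
$$
\end{cor}

\begin{proof}
Take $Y=\Int X$ and $T_\om=\phi_{\om_0}$. The identity $T_\om=g(\pi(\om),\cdot)$ holds for $\mu^+$-a.e.\ $\om$ because $\mu(\Omega)=1$, and this is all that the proof of Theorem \ref{T} uses. We have $\pi_2(\tau)=\pi(\tau_{-1}\tau_{-2}\ldots)$. So (F1)--(F4) follow from (B1)--(B3), and $(H_1)$ holds with $L=0$. For similarities, both $\chi_1$ and $\chi_2$ equal the displayed denominator.
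\end{proof}

Now let $\beta>1$. By \cite{DKS}, see also \cite[Section 6]{MU2}, the first return map to the unit square of the natural extension of $x\mapsto\beta x \pmod 1$ is the natural extension of a system of similarities. These map $[0,1)$ onto the intervals $I_n$ of a partition of $[0,1)$. The length of $I_n$ is $\beta^{-k(n)-1}$, where $k(n)+1$ is the return time over $I_n$. Corollary \ref{ne} therefore shows that $m$ is exact dimensional, with
$$
\HD(m)=\frac{2h_\nu(f)}{\log\beta\,\sum_n(k(n)+1)\,\nu(I_n)} .
$$
This is the formula of \cite[Theorem 6.4]{MU2}, which is thus unaffected by the examples of Section \ref{examples}.

\end{document}
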